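# A short proof that real second-order freeness is equivalent to the vanishing of mixed cumulants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redelmeier proved that subalgebras are real second-order free if and only if their mixed first- and second-order free cumulants vanish. We derive both implications from one identity. For free subalgebras, each mixed second-order cumulant equals the difference between the two sides of a single instance of the relation that defines second-order freeness. The only theorem we quote is Speicher's characterization of ordinary freeness.

## 1. Introduction

**Known results.** Second-order free cumulants and their relation to second-order freeness were developed in the complex case by Collins, Mingo, Śniady and Speicher [3, §7], using partitioned permutations. Mingo, Speicher and Tan [7] proved a formula for these cumulants with products as entries. Such formulas are the usual tool for passing from alternating arguments to arbitrary mixed ones.

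Real second-order freeness was introduced by Redelmeier [9]; see also Mingo and Popa [6]. Its characterization by cumulants is the main theorem of Redelmeier [11, Theorem 3.4], and I know of no other proof. That proof has three stages.

1. It inverts the moment–cumulant formula, using the Möbius function of a self-dual poset of annular diagrams [12].
2. It inducts on the number of arguments. Alternating arguments are handled by inclusion–exclusion and the annular crossing conditions of Mingo and Nica [5]. Other arguments are handled by merging two neighbours and following the Möbius coefficients through a poset bijection.
3. It proves the converse separately.

**What is new.** The theorem is Redelmeier's. The contribution here is its proof, through identity (6) below. Two triangular changes of variables, one for a line and one for a circle, turn the definition of the cumulants into the freeness relation. This treats all mixed cumulants and both implications at once. No poset, Möbius function, cumulant–moment formula or formula for products as entries is needed. The one fact we use about annular permutations is proved from their definition.

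**Sources of the ideas.** The inverse of our map $L$ gives Anshelevich's free Appell polynomials [1]. Lemma 2(a) is essentially his formula for their inner products, and Lemma 3 is a cyclic analogue of their factorization over free variables. Kusalik, Mingo and Speicher [4] cut annular diagrams into halves to diagonalize the fluctuations of Wishart matrices. They observed in that model that changes of colour cut a circle into lines, and that centring cancels the runs with no through block. We use this idea for arbitrary distributions. Sums over partitions with a marked block, which our map $C$ encodes, also underlie cyclic free cumulants [2].

## 2. Definitions and statement

A *real second-order probability space* is a unital complex algebra $A$ with:

- a tracial linear functional $\varphi$ such that $\varphi(1)=1$;
- a bilinear functional $\varphi_2$ that is tracial in each argument and vanishes when either argument is $1$;
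- a linear involution $a\mapsto a^t$ with $(ab)^t=b^ta^t$, which can be applied to any argument of $\varphi$ or $\varphi_2$ without changing the value.

Fix unital subalgebras $A_c$ closed under $t$, and call the indices $c$ *colours*. An element $x$ is *centred* if $\varphi(x)=0$. The $A_c$ are *free* if $\varphi(x_1\cdots x_k)=0$ whenever the $x_i\in A_{c_i}$ are centred and $c_i\ne c_{i+1}$ for $i<k$.

A sequence of colours $(c_1,\dots,c_k)$ is *cyclically alternating* if $k=1$, or if $c_i\neq c_{i+1}$ for all $i$ modulo $k$. An *admissible pattern* is a pair of cyclically alternating sequences $(c_1,\dots,c_k)$, $(d_1,\dots,d_l)$ in which at least two colours occur altogether. The last condition excludes only $k=l=1$ with $c_1=d_1$.

An *admissible pair* consists of tuples $\mathbf x=(x_1,\dots,x_k)$ and $\mathbf y=(y_1,\dots,y_l)$ of centred elements $x_i\in A_{c_i}$, $y_j\in A_{d_j}$, for an admissible pattern. We write
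$$x=x_1\cdots x_k,\qquad y=y_1\cdots y_l,\qquad \mathbf y^t=(y_l^t,\dots,y_1^t).$$
The *spoke sum* is
$$\operatorname{Sp}(\mathbf x,\mathbf y)=\delta_{kl}\sum_{r=1}^{k}\prod_{i=1}^k\varphi(x_i\,y_{r-i}),$$
with indices modulo $k$. The $A_c$ are *real second-order free* if they are free and every admissible pair satisfies
$$\varphi_2(x,y)=\operatorname{Sp}(\mathbf x,\mathbf y)+\operatorname{Sp}(\mathbf x,\mathbf y^t).\tag{1}$$

These are the standard definitions [6, 9]. In [11], traciality, the conditions on the subalgebras and the conventions for length one are left implicit, and the transposes are missing from the displayed form of (1). The proof there uses the definitions as given here.

### Cumulants

A *letter* is an element of some $A_c$, labelled with the colour $c$. A *word* is a finite sequence of letters. We evaluate $\varphi$ and $\varphi_2$ on words by multiplying their letters in $A$. The word $w^t$ is obtained by reversing $w$ and transposing each letter.

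Write $w_V$ for the subword of $w$ at the positions $V$. The free cumulants $\kappa$ of nonempty words are defined recursively by
$$\varphi(w)=\sum_{\pi\in NC(n)}\kappa_\pi(w),\qquad \kappa_\pi(w)=\prod_{V\in\pi}\kappa(w_V).\tag{2}$$
Here $n$ is the length of $w$, and $NC(n)$ is the set of noncrossing partitions of $[n]=\{1,\dots,n\}$. For a permutation $\pi$ we define $\kappa_\pi$ by the same product over its cycles, each read in its own cyclic order.

Let $\tau=(1,\dots,p)(p+1,\dots,p+q)$, and call its two cycles *circles*. A cycle of a permutation of $[p+q]$ is a *through cycle* if it meets both circles. The set $S(p,q)$ of *annular noncrossing permutations* consists of the permutations $\pi$ that have a through cycle and satisfy
$$\#(\pi)+\#(\pi^{-1}\tau)=p+q,$$
where $\#$ counts cycles.

For words $u,v$ of lengths $p,q\ge1$, write $K(u,v)$ for the real second-order cumulant $\kappa_{p,q}$ of [11, Definition 3.1]. It is defined recursively by
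$$\begin{aligned}
\varphi_2(u,v)={}&\sum_{\pi\in S(p,q)}\kappa_\pi(uv)+\sum_{\pi\in S(p,q)}\kappa_\pi(uv^t)\\
&+\sum_{\substack{\rho\in NC(p)\\ B\in\rho}}\ \sum_{\substack{\rho'\in NC(q)\\ B'\in\rho'}}K(u_B,v_{B'})\,\kappa_{\rho\setminus\{B\}}(u)\,\kappa_{\rho'\setminus\{B'\}}(v).
\end{aligned}\tag{3}$$

Rotating a word permutes the diagrams in (2) and (3). Hence, by traciality and induction on length, $\kappa$ and $K$ are invariant under rotation of each word.

A cumulant $\kappa(w)$ or $K(u,v)$ is *mixed* if its letters do not all have the same colour.

> **Theorem.** The $A_c$ are real second-order free if and only if all mixed cumulants $\kappa$ and $K$ vanish.

As in [11], we take the first-order result as known.

> **Speicher's theorem** [8, Theorem 11.16]. The $A_c$ are free if and only if all mixed cumulants $\kappa$ vanish.

## 3. Rewriting the definitions

### Ladders and wheels

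A *ladder* on words $(u,v)$ is a pair of factorizations
$$u=I_1\cdots I_m,\qquad v=J_m\cdots J_1$$
into $m\geq0$ nonempty words. Its *rungs* are the words $I_jJ_j$, and its weight is $\prod_j\kappa(I_jJ_j)$. Let $\Lambda(u,v)$ be the total weight of all ladders. It is $1$ if both words are empty, and $0$ if exactly one is empty.

A *wheel* is the circular version. Write each of the nonempty words $u,v$ around a circle. Cut the circles into $m\geq1$ nonempty arcs, in cyclic orders $I_1,\dots,I_m$ and $J_m,\dots,J_1$. When $m=1$, each circle is cut open at one arbitrary place. The wheel is the permutation of the positions whose cycles are the rungs $(I_jJ_j)$, so shifting all the labels $j$ cyclically gives the same wheel. Its weight is again $\prod_j\kappa(I_jJ_j)$. Let $\Omega(u,v)$ be the total weight of all wheels.

The *gaps* of a subset $B$ of a line are the maximal intervals in its complement. The *cyclic gaps* of a nonempty subset $B$ of a circle are the maximal arcs in its complement, each read in the direction of the circle.

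A *decorated wheel* is a permutation made from a wheel on nonempty subsets $B,B'$ of the two circles, together with a noncrossing partition of each cyclic gap. The blocks in a gap become cycles in the order of that gap. The permutation determines all these data, since $B\cup B'$ is the union of its through cycles.

The first lemma is the familiar picture of an annular permutation (compare [4, 5]).

**Lemma 1.** *$S(p,q)$ is the set of decorated wheels.*

*Proof.* We use induction on $n=p+q$. Let $\pi$ have a through cycle, and put $\sigma=\pi^{-1}\tau$.

Suppose that $\pi$ or $\sigma$ fixes a point $i$, that is, $\pi(i)=i$ or $\pi(i)=\tau(i)$. They cannot both fix $i$, since $\{i\}$ would then be a circle meeting no through cycle. Delete $i$ from the cycle notation of $\pi,\sigma,\tau$, obtaining $\pi',\sigma',\tau'$. Then $\tau'=\pi'\sigma'$, the permutation $\pi'$ still has a through cycle, and both $n$ and $\#(\pi)+\#(\sigma)$ have dropped by one. So $\pi$ is annular noncrossing exactly when $\pi'$ is.

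We recover $\pi$ from $\pi'$ by inserting a singleton, or by replacing one point with two points consecutive in both their cycle and their circle. This adds a singleton to a gap, doubles a point of a gap, or doubles a point of a through cycle. So $\pi$ is a decorated wheel exactly when $\pi'$ is, and induction applies.

Now suppose that neither $\pi$ nor $\sigma$ has a fixed point. This includes the base case $n=2$. Each of them has at most $n/2$ cycles. If $\pi\in S(p,q)$, both must therefore be involutions, so $\pi\tau\pi=\tau^{-1}$. Starting from a through cycle $(a,b)$, we find that the cycles of $\pi$ are the pairs $(\tau^ja,\tau^{-j}b)$. This is a wheel.

Conversely, let $\pi$ be a decorated wheel. It has no nonempty gap, because a noncrossing partition has an interval block, whose first point would be fixed by $\pi$ or $\sigma$. It has no arc with two or more points, because the first would be fixed by $\sigma$. So its cycles are pairs $(\tau^ja,\tau^{-j}b)$. Then $\pi$ and $\sigma$ are involutions exchanging the circles, and $\#(\pi)+\#(\sigma)=n$. ∎

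### Two changes of variables

Let $F$ be the algebra with the words as a basis, concatenation as product, and the empty word as unit $1$. Let $F_c^+$ be the span of the nonempty words whose letters all have colour $c$, and put $F_c=\mathbb C1\oplus F_c^+$. Extend $\varphi,t$ linearly and $\varphi_2,K,\Lambda,\Omega$ bilinearly.

Multiplying out letters is a homomorphism $F\to A$ that respects $\varphi,\varphi_2,t$ and maps $F_c$ onto $A_c$. Thus freeness and (1) hold for the $A_c$ exactly when they hold for the $F_c$. From now on, all products and admissible pairs are taken in $F$.

Define linear maps $L,C:F\to F$ by $L1=1$, $C1=0$ and, for a word $w$ of length $n\ge1$,
$$Lw=\sum_{B\subseteq[n]}w_B\prod_{G\text{ gap of }B}\varphi(w_G),\qquad
Cw=\sum_{\emptyset\ne B\subseteq[n]}w_B\prod_{G\text{ cyclic gap of }B}\varphi(w_G).$$
Both maps keep some letters and replace each gap by its expectation. For example, keeping only the middle letter of $a_1a_2a_3$ has weight $\varphi(a_1)\varphi(a_3)$ in $L$ and weight $\varphi(a_3a_1)$ in $C$.

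The constant term of $Lx$ is $\varphi(x)$, and that of $Cx$ is $0$. Each map sends a nonempty word to itself plus a combination of shorter subwords. Hence $L$ is bijective on $F_c$, and $C$ is bijective on $F_c^+$. Since subtracting a constant from $x$ does not change $Cx$, we obtain
$$L(F_c\cap\ker\varphi)=F_c^+=C(F_c\cap\ker\varphi).\tag{4}$$

**Lemma 2.** *For all $x,y\in F$:*

(a) $\varphi(xy)=\Lambda(Lx,Ly)$;

(b) $\varphi_2(x,y)=\Omega(Cx,Cy)+\Omega\big(Cx,C(y^t)\big)+K(Cx,Cy)$.

*Proof.* By bilinearity we may take words $x=u$ and $y=v$. Both statements are immediate if a word is empty.

(a) In a noncrossing partition of $uv$, the blocks meeting both $u$ and $v$ are nested. They therefore form a ladder on subwords $(u_B,v_{B'})$, possibly empty. Every other block lies in one gap of $B$ in $u$ or one gap of $B'$ in $v$, since otherwise it would cross a rung. Conversely, any such ladder and any noncrossing partitions of the gaps form a noncrossing partition of $uv$. By (2), summing over the partitions of a gap gives its expectation. Summing over the ladders and over $B,B'$ then gives $\Lambda(Lu,Lv)$.

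(b) By Lemma 1, the same summation over each cyclic gap turns the first two sums in (3) into $\Omega(Cu,Cv)$ and $\Omega(Cu,C(v^t))$. A noncrossing partition with a marked block $B$ is the same as a nonempty set $B$ together with a noncrossing partition of each cyclic gap. So the last sum in (3) is $K(Cu,Cv)$. ∎

## 4. Changes of colour cut circles into lines

By Speicher's theorem, each of the two conditions in the Theorem implies that *the $A_c$ are free and all mixed cumulants $\kappa$ vanish*. We assume this from now on.

**Lemma 3.** *Let $k\ge2$, and let $x_i\in F_{c_i}$ be centred, with cyclically alternating colours. Then*
$$C(x_1\cdots x_k)=(Lx_1)\cdots(Lx_k).$$

*Proof.* Read indices modulo $k$. For $i<j\le i+k$, $s\in F_{c_i}$ and $s'\in F_{c_j}$, we have
$$\varphi(s\,x_{i+1}\cdots x_{j-1}\,s')=
\begin{cases}\varphi(s)\varphi(s'),&j=i+1,\\ 0,&j>i+1.\end{cases}\tag{5}$$
To see this, write each of $s,s'$ as a constant plus a centred element and apply the definition of freeness.

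Expand each $x_i$ in words and apply the definition of $C$. Group the terms by the nonempty set $T$ of indices $i$ for which some letter from $x_i$ is kept. For each $i\in T$, fix the word taken from $x_i$ and its kept letters. Then sum over the words taken from the other factors.

If $i,j$ are cyclically consecutive members of $T$, with $j=i+k$ when $|T|=1$, the gap between them contributes the factor (5). Here $s$ is the suffix after the last kept letter from $x_i$, and $s'$ is the prefix before the first kept letter from $x_j$. Either may be empty.

By (5), only $T=[k]$ survives. In that case each gap between factors has weight $\varphi(s)\varphi(s')$, which is the weight it receives when $L$ is applied to each factor separately. The total is therefore
$$\big(Lx_1-\varphi(x_1)\big)\cdots\big(Lx_k-\varphi(x_k)\big),$$
where the subtractions remove the terms that keep no letter. Each $\varphi(x_i)$ is zero. ∎

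**Lemma 4.** *For an admissible pattern and $u_i\in F_{c_i}^+$, $v_j\in F_{d_j}^+$,*
$$\Omega(u_1\cdots u_k,\;v_1\cdots v_l)=
\begin{cases}\displaystyle\sum_{r=1}^k\prod_{i=1}^k\Lambda(u_i,v_{r-i}),&k=l\ge2,\\[2mm] 0,&\text{otherwise}.\end{cases}$$

*Proof.* We may take the $u_i$ and $v_j$ to be words. Since mixed free cumulants vanish, we need only count wheels and ladders in which each rung has a single colour.

Split the cyclic sequence of rungs of such a wheel into maximal groups of equal colour. There are at least two groups, because at least two colours occur. On each circle, the colour changes between consecutive groups and nowhere else. So each group covers exactly one $u_i$ and one $v_j$, and is a ladder on $(u_i,v_j)$. This forces $k=l\ge2$. The groups occur in opposite orders on the two circles, so $i+j$ is a constant $r$ modulo $k$.

Conversely, when $k=l\geq 2$, a choice of $r$ and of such ladders on the pairs $(u_i,v_{r-i})$ joins up into such a wheel. These constructions are mutually inverse and preserve weights. ∎

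## 5. Proof of the Theorem

Let $(\mathbf x,\mathbf y)$ be an admissible pair in $F$. We claim that
$$\Omega(Cx,Cy)=\operatorname{Sp}(\mathbf x,\mathbf y).$$
If $k,l\geq2$, then (4) and Lemmas 3, 4 and 2(a) give
$$\Omega(Cx,Cy)=\delta_{kl}\sum_r\prod_i\Lambda(Lx_i,Ly_{r-i})=\delta_{kl}\sum_r\prod_i\varphi(x_iy_{r-i}).$$
If $k=1$ or $l=1$, then $\Omega(Cx,Cy)=0$ by (4) and Lemmas 3 and 4. The spoke sum is also zero: either $k\neq l$, or it equals $\varphi(x_1y_1)$ for centred elements of different colours. This proves the claim.

The pair $(\mathbf x,\mathbf y^t)$ is admissible too. Applying the claim to both pairs in Lemma 2(b) gives
$$\boxed{\;K(Cx,Cy)=\varphi_2(x,y)-\operatorname{Sp}(\mathbf x,\mathbf y)-\operatorname{Sp}(\mathbf x,\mathbf y^t).\;}\tag{6}$$

**Suppose that all mixed cumulants $K$ vanish.** By (4) and Lemma 3, every word in $Cx$ contains all the colours $c_i$, and every word in $Cy$ contains all the colours $d_j$. So the left side of (6) is a linear combination of mixed cumulants, and (1) follows.

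**Suppose that (1) holds**, and let $K(u,v)$ be mixed. After rotating the words, we may write $u=u_1\cdots u_k$ and $v=v_1\cdots v_l$, where the factors are the maximal runs of one colour on each circle. Their colours form an admissible pattern.

If $k\geq2$, use (4) to choose centred $x_i\in F_{c_i}$ with $Lx_i=u_i$. Then $Cx=u$ by Lemma 3. If $k=1$, use (4) to choose a centred $x_1\in F_{c_1}$ with $Cx_1=u$. Choose $\mathbf y$ in the same way, so that $Cy=v$. The pair $(\mathbf x,\mathbf y)$ is admissible, so (6) and (1) give $K(u,v)=0$. ∎

## 6. Remarks

**An example.** Let $a,a',e$ be centred letters of one colour, and $b,f$ centred letters of another. For $z=aa'-\varphi(aa')$ we have $Lz=aa'$. Assuming only first-order freeness, (6) evaluates a non-alternating cumulant in one step:
$$\kappa_{3,2}(a,a',b;e,f)=\varphi_2(zb,ef)-\varphi(ze)\varphi(bf)-\varphi(ze^t)\varphi(bf^t).$$

**Other symmetry classes.** The proof treats the two annular sums separately. Multiply the two spoke sums in (1) by scalars $\alpha,\beta$, and multiply the first two sums in (3) by the same scalars. These scalars then appear in Lemma 2(b) and in (6), and nothing else changes. So the Theorem holds for every choice of $(\alpha,\beta)$.

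The real case is $(1,1)$. The complex case is $(1,0)$, and needs no transpose. The choice $(\tfrac14,\tfrac14)$ gives the rule for real parts of quaternionic traces, obtained by averaging formula (1) of [10] over the second product and its adjoint. Section 5 of [11] outlines quaternionic cumulants built from these real parts, without stating a separate theorem. We make no claim about the non-tracial covariance of full quaternion-valued traces.
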